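\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Uad}{\mathcal{U}_{\rm ad}}
\newcommand{\eps}{\varepsilon}

\title{Lions' singular optimality system without Slater condition:\\ Critical versus supercritical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the control problem of J.-L.~Lions for the explosive heat equation $\dot z-\Delta z-|z|^{\gamma-1}z=v$ in $d$ dimensions, where control and state are joint unknowns and the state is tracked in $L^{2\gamma}$. We show that optimal pairs have an adjoint state for all data and all closed convex sets of controls if and only if $(d-2)\gamma\le d+2$. For the cubic equation this means $d\le4$. Above the threshold, the optimality system can fail for box constraints under which every control is feasible, and also for a constant target. In contrast, it holds for all $d$ and $\gamma$ under a one-sided constraint $v\ge a$, provided that the control $a$ does not cause blow-up.
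\end{abstract}

\section{Introduction}
The standard example of a control system without a globally defined control-to-state map is
\begin{equation}\label{cubic}
\dot z-\Delta z-z^3=v\quad\text{in }Q=\Omega\times(0,T),\qquad z|_{\partial\Omega}=0,\qquad z(0)=z_0,
\end{equation}
where $\Omega\subset\R^d$. Its solution may blow up before the time $T$. Lions \cite{Lions} therefore treated $v$ and $z$ as simultaneous unknowns and minimized
\[
\tfrac16\|z-\bar z\|_{L^6(Q)}^6+\tfrac N2\|v\|_{L^2(Q)}^2
\]
over all pairs satisfying \eqref{cubic}, with $v$ in a closed convex set $\Uad\subset L^2(Q)$. Optimal pairs exist as soon as there is a pair of finite cost. The difficulty is to find an adjoint state. The state equation, the adjoint equation and the variational inequality for the control together form what Lions called the \emph{singular optimality system}.

For $d\le3$ this system holds for every $\Uad$ \cite[Chapter 1]{Lions}. The results known to us in arbitrary dimension need a Slater-type hypothesis, typically that $\Uad$ has nonempty interior in $L^2(Q)$; see \cite{Lions,Rivera} and the general theory in \cite{Fursikov}. The interior is empty, however, for the most common constraints:
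\begin{itemize}
\item sign constraints $v\ge0$, where the medium can be heated but not cooled;
\item box constraints $a\le v\le b$;
\item controls $v=\theta(t)b(x)$ acting through a fixed actuator.
\end{itemize}

As far as we know, it has remained open whether this hypothesis can be dropped when $d\ge4$. Amann and Quittner \cite{AQ} solved another problem of Lions on this equation, concerning final observation, under growth restrictions on the nonlinearity. Casas and Wachsmuth \cite{CW} allow any growth and dimension, but for unconstrained controls and an essentially monotone nonlinearity, which rules out blow-up. Elliptic equations with a singular linearization are treated in \cite{BC,Vexler}. For linear ill-posed equations, \cite{DNO} avoids the Slater hypothesis by passing to low-regret controls.

We answer the question for all powers $|z|^{\gamma-1}z$. The hypothesis can be dropped exactly up to the Sobolev exponent, the exponent itself included. For \eqref{cubic} the answer is thus positive for $d=4$ and negative for every $d\ge5$. The counterexamples exclude even adjoint states that are merely integrable. For one-sided constraints, including the cone $v\ge0$ with $z_0=0$, we prove the optimality system in every dimension.

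The critical case follows by cutting the time line into short pieces. The other results concern the supercritical range, where states of finite cost need not obey the maximum principle. For one-sided constraints we combine Lions' penalization with a test function obtained from the equation with the \emph{opposite} sign of the nonlinearity. For the counterexamples we have to identify all states of finite cost, including sign-changing ones. We do this by two weighted energy estimates.

Section \ref{secmodel} fixes the setting. Sections \ref{seccrit} and \ref{secone} contain the positive results. Section \ref{secstates} studies the states belonging to bounded controls, and Section \ref{secex} constructs the counterexamples. Section \ref{secout} summarizes the results and lists some remaining questions.

\section{Mathematical model}\label{secmodel}
Let $\Omega\subset\R^d$ be a bounded smooth domain, $\gamma>1$, $N>0$, $\bar z\in L^{2\gamma}(Q)$, and let $z_0\in C^2(\overline\Omega)$ vanish on $\partial\Omega$. We write $\|\cdot\|_r$ for the norm of $L^r(Q)$ and $r'$ for the conjugate exponent. We set
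\[
\Phi(s)=|s|^{\gamma-1}s,\qquad A(z)=\dot z-\Delta z-\Phi(z),
\]
and use the spaces
\begin{gather*}
W_r=L^r\big(0,T;W^{2,r}(\Omega)\cap W^{1,r}_0(\Omega)\big)\cap W^{1,r}\big(0,T;L^r(\Omega)\big),\\
W_r^0=\{\varphi\in W_r:\varphi(0)=0\},\qquad \calX=W_2\cap L^{2\gamma}(Q).
\end{gather*}
The map $A:\calX\to L^2(Q)$ is continuously differentiable. Let $\Uad\subset L^2(Q)$ be closed and convex. A pair $(v,z)\in\Uad\times\calX$ is \emph{admissible} if
\begin{equation}\label{state}
A(z)=v,\qquad z(0)=z_0.
\end{equation}
By maximal regularity, $\calX$ contains every very weak solution that lies in $L^{2\gamma}(Q)$. An admissible pair $(u,y)$ is \emph{optimal} if it minimizes
\[
J(v,z)=\frac1{2\gamma}\|z-\bar z\|_{2\gamma}^{2\gamma}+\frac N2\|v\|_2^2
\]
among all admissible pairs. For such a pair let
\[
L\varphi=\dot\varphi-\Delta\varphi-\Phi'(y)\varphi,\qquad g=|y-\bar z|^{2\gamma-2}(y-\bar z)\in L^{(2\gamma)'}(Q).
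\]
A \emph{test function} is an element of $C^{2,1}(\overline Q)$ vanishing on $\partial\Omega\times[0,T]$ and at $t=0$.

\begin{defi}\label{defadj}
An \emph{adjoint state} for $(u,y)$ is a function $p\in L^1(Q)$ with $\Phi'(y)p\in L^1(Q)$ such that
\begin{align}
&\int_Qp\,L\varphi=\int_Qg\varphi&&\text{for all test functions }\varphi,\label{adj}\\
&\int_Q(p+Nu)(v-u)\ge0&&\text{for all }v\in\Uad\text{ with }v-u\in L^\infty(Q).\label{vi}
\end{align}
\end{defi}

Equation \eqref{adj} is the very weak form of $-\dot p-\Delta p-\Phi'(y)p=g$, $p|_{\partial\Omega}=0$, $p(T)=0$. The weakness of this definition strengthens the negative results. The positive results will provide strong solutions.

We use the following standard facts \cite{LSU,QS}, where $1<r<\infty$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For $V\in L^\infty(Q)$, the operator $\partial_t-\Delta-V:W_r^0\to L^r(Q)$ is an isomorphism, and its inverse is bounded in terms of $\|V\|_\infty$. The inverse for $V=0$ is denoted by $S$. The same holds backward in time. In particular, if $p\in L^1(Q)$, $f\in L^r(Q)$ and $\int_Qp(\dot\varphi-\Delta\varphi)=\int_Qf\varphi$ for all test functions, then $p\in W_r$, $p(T)=0$ and $-\dot p-\Delta p=f$.
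\item\label{P2} $W_r\hookrightarrow L^s(Q)$ if $s<\infty$ and $\frac1r-\frac1s\le\frac2{d+2}$, and the embedding into $L^r(Q)$ is compact. For $r>d+2$, elements of $W_r$ and their spatial gradients are H\"older continuous on $\overline Q$.
\item\label{P3} For $v\in L^\infty(Q)$, extended by zero, \eqref{state} has a unique solution $Y_v$ that is bounded on compact subintervals of a maximal interval $[0,T_v)$. On these subintervals it has the regularity $W_r$ for all $r$. If $T_v<\infty$, then $\|Y_v(t)\|_{L^\infty(\Omega)}\to\infty$ as $t\to T_v$. The comparison principle holds for bounded sub- and supersolutions.
\item\label{P4} If $0\le f\in L^\infty(Q)$ is nonzero on $\Omega\times(0,t_1)$, then $(Sf)(t_1)\ge c\operatorname{dist}(\cdot,\partial\Omega)$ for some $c>0$.
\end{enumerate}
We also need a mean value inequality. Let $0\le\zeta\in C(\overline\Omega)$ vanish on $\partial\Omega$ and satisfy $-\Delta\zeta\le\Lambda$ in $\Omega$ with a constant $\Lambda\ge0$. Extend $\zeta$ by zero. The function $\zeta+\Lambda|x-x_0|^2/(2d)$ has the local sub-mean property in $\Omega$ and, since $\zeta\ge0$, also at every point outside $\Omega$. It is therefore subharmonic in $\R^d$, and
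\begin{equation}\label{mean}
\frac1{|B_R|}\int_{B_R(x_0)}\zeta\ge\zeta(x_0)-\frac{\Lambda R^2}{2d}\qquad\text{for all }R>0.
\end{equation}

\section{Arbitrary constraints up to the critical exponent}\label{seccrit}
In this range the state equation can be solved near any admissible pair. At the critical exponent we use the familiar fact that a critical potential is small on short time intervals, cf.\ \cite{BrC}.

\begin{prop}\label{propcrit}
Let $(d-2)\gamma\le d+2$. Then every optimal pair has an adjoint state $p\in L^2(Q)\cap W_{(2\gamma)'}$, and \eqref{vi} holds for all $v\in\Uad$.
\end{prop}

\begin{proof}
By \ref{P2} we have $\calX=W_2$. Let $C_S$ be the norm of $S:L^2(Q)\to L^{2\gamma}(Q)$. The function $V=\Phi'(y)$ lies in $L^m(Q)$ with $m=2\gamma/(\gamma-1)$, and $\frac1m+\frac1{2\gamma}=\frac12$. Choose $0=t_0<\dots<t_n=T$ such that
\[
C_S\|V\|_{L^m(Q_j)}\le\tfrac12,\qquad Q_j=\Omega\times(t_j,t_{j+1}).
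\]
Since $S$ is causal, $LS=I-VS$ is block lower triangular on $\bigoplus_jL^2(Q_j)$. Each diagonal block differs from the identity by at most $\frac12$ in norm. Hence $L:W_2^0\to L^2(Q)$ is an isomorphism.

Let $v\in\Uad$. For small $s\ge0$, the inverse function theorem gives admissible pairs $(u+s(v-u),z_s)$ with $z_s=y+sL^{-1}(v-u)+o(s)$ in $\calX$. Optimality implies
\[
\int_Qg\,L^{-1}(v-u)+N\int_Qu(v-u)\ge0.
\]
Define $p\in L^2(Q)$ by $\int_Qpf=\int_Qg\,L^{-1}f$ for $f\in L^2(Q)$. Then \eqref{adj} and \eqref{vi} hold. Since $Vp+g\in L^{(2\gamma)'}(Q)$, the regularity follows from \ref{P1}.
\end{proof}

\section{One-sided constraints}\label{secone}
We now turn to the supercritical range $(d-2)\gamma>d+2$, which can be written as
\begin{equation}\label{super}
q:=\frac{(d+2)(\gamma-1)}2>2\gamma.
\end{equation}

\begin{remark}\label{remmp}
Under \eqref{super}, a nonnegative control can have a negative state. Assume $B_{\sqrt T}(0)\subset\Omega$, let $G(\xi)=(1-|\xi|^2)_+^3$, and put $z=-Kt^{-1/(\gamma-1)}G(x/\sqrt t)$. Then $z\in\calX$ and $z(0)=0$ by \eqref{super}. Moreover,
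\[
A(z)=t^{-\gamma/(\gamma-1)}\Big[K\Big(\Delta G+\frac{\xi\cdot\nabla G}2+\frac G{\gamma-1}\Big)+K^\gamma G^\gamma\Big]\ge0
\]
for large $K$, because $\Delta G$ dominates near $|\xi|=1$. Thus the convexity of $\Phi$ on $[0,\infty)$ cannot be used, even for the cone $v\ge0$.
\end{remark}

\begin{prop}\label{propone}
Assume \eqref{super}. Let $a\in L^\infty(Q)$ satisfy $T_a>T$, and let $\Uad=\{v\in L^2(Q):v\ge a\}$. Then every optimal pair $(u,y)$ has an adjoint state $p\in W_{q'}$, and
\[
u=\max\{a,-p/N\}\quad\text{a.e.\ in }Q.
\]
\end{prop}

\begin{proof}
Throughout, $C$ is independent of the parameter $\eps\in(0,1)$.

\emph{Step 1: Penalization.} As in \cite{Lions}, we minimize
\[
J_\eps(v,z)=J(v,z)+\frac1{2\eps}\|A(z)-v\|_2^2+\frac12\|z-y\|_2^2
\]
over $(v,z)\in\Uad\times\calX$ with $z(0)=z_0$. On a sublevel set, $v$, $\Phi(z)$ and $A(z)$ are bounded in $L^2(Q)$, so $z$ is bounded in $\calX$. A bounded sequence in $\calX$ has a subsequence that converges weakly and a.e., and along it $A(z)$ converges weakly in $L^2(Q)$ to its value at the limit. Hence there is a minimizer $(u_\eps,y_\eps)$.

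Since $J_\eps(u_\eps,y_\eps)\le J(u,y)$, the minimizers are bounded in $L^2(Q)\times\calX$. Any weak limit $(\tilde u,\tilde y)$ as $\eps\to0$ is admissible and satisfies $J(\tilde u,\tilde y)+\frac12\|\tilde y-y\|_2^2\le J(u,y)$. Thus $\tilde y=y$ and $\tilde u=A(y)=u$. Along a sequence, $u_\eps\rightharpoonup u$ in $L^2(Q)$ and $y_\eps\to y$ a.e.

Set
\[
p_\eps=\frac{u_\eps-A(y_\eps)}\eps,\qquad L_\eps=\partial_t-\Delta-\Phi'(y_\eps),\qquad g_\eps=|y_\eps-\bar z|^{2\gamma-2}(y_\eps-\bar z)+y_\eps-y.
\]
Then $\eps\|p_\eps\|_2^2\le C$ and $g_\eps\rightharpoonup g$ in $L^{(2\gamma)'}(Q)$. Varying $z$ and $v$ gives
\begin{gather}
\int_Qp_\eps L_\eps\varphi=\int_Qg_\eps\varphi\qquad\text{for all }\varphi\in\calX\text{ with }\varphi(0)=0,\label{adjeps}\\
\mu_\eps:=p_\eps+Nu_\eps\ge0,\qquad\mu_\eps(u_\eps-a)=0.\label{compl}
\end{gather}

\emph{Step 2: A majorant in $\calX$.} Let $w=y_\eps-Y_a$. Kato's inequality suggests testing \eqref{adjeps} with $-|w|$, but this function need not lie in $\calX$. To replace it, put
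\[
h=\dot w-\Delta w+\Phi(w)=\Phi(y_\eps)-\Phi(Y_a)+\Phi(w)+A(y_\eps)-a,
\]
so that $\|h\|_2\le C$. The monotone problem
\[
\dot\psi-\Delta\psi+\Phi(\psi)=|h|,\qquad\psi|_{\partial\Omega}=0,\qquad\psi(0)=0
\]
has a solution with $\|\Phi(\psi)\|_2\le C\|h\|_2$ in any dimension; see, e.g., \cite[Theorem 2.1]{CW}. By \ref{P1}, $\psi$ is bounded in $\calX$. The functions $\pm w$ solve the same problem with right-hand sides $\pm h\le|h|$. Testing the difference of the equations with $(\pm w-\psi)_+$ shows that $|w|\le\psi$. Consequently,
\begin{equation}\label{Lpsi}
\begin{aligned}
-L_\eps\psi&=\psi^\gamma-|h|+\Phi'(y_\eps)\psi\\
&\ge\Phi'(y_\eps)|w|-|\Phi(y_\eps)-\Phi(Y_a)|-|A(y_\eps)-a|.
\end{aligned}
\end{equation}

\emph{Step 3: A weighted bound.} There is $\lambda\ge0$ such that
\begin{equation}\label{elem}
\Phi'(\eta+s)|s|-|\Phi(\eta+s)-\Phi(\eta)|\ge\frac{\gamma-1}2|s|^\gamma-\lambda|s|
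\end{equation}
for all $s\in\R$ and $|\eta|\le\|Y_a\|_\infty$. Indeed, the left side divided by $|s|^\gamma$ tends to $\gamma-1$ as $|s|\to\infty$, uniformly in $\eta$. For bounded $s$, every term is $O(|s|)$.

By \eqref{Lpsi} and \eqref{elem}, the function $\varphi=-e^{-\lambda t}\psi$ satisfies
\[
L_\eps\varphi=e^{-\lambda t}(\lambda\psi-L_\eps\psi)\ge\frac{\gamma-1}2e^{-\lambda T}|w|^\gamma-|A(y_\eps)-a|.
\]
We multiply by $\mu_\eps\ge0$ and integrate. Since $\varphi$ and $y_\eps$ are bounded in $\calX$, \eqref{adjeps} yields
\[
\int_Q\mu_\eps L_\eps\varphi=\int_Qg_\eps\varphi+N\int_Qu_\eps L_\eps\varphi\le C.
\]
Since $A(y_\eps)-a=u_\eps-a-\eps p_\eps$, \eqref{compl} yields
\[
\int_Q\mu_\eps|A(y_\eps)-a|=\eps\int_Q\mu_\eps|p_\eps|\le\eps\|p_\eps\|_2^2+\eps N\|u_\eps\|_2\|p_\eps\|_2\le C.
\]
Thus $\int_Q\mu_\eps|w|^\gamma\le C$. As $|p_\eps|\le\mu_\eps+N|u_\eps|$, we obtain
\begin{equation}\label{weighted}
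\int_Q|p_\eps|\,|w|^\gamma\le C.
\end{equation}

\emph{Step 4: Passage to the limit.} Let $r=q'$ and $s=(q/\gamma)'$. Then
\[
1<r<(2\gamma)',\qquad\frac1r-\frac1s=\frac2{d+2},\qquad\frac1r=1-\frac1\gamma+\frac1{\gamma s}.
\]
By \eqref{adjeps} and \ref{P1}, $p_\eps\in W_{(2\gamma)'}\subset W_r$, $p_\eps(T)=0$ and $-\dot p_\eps-\Delta p_\eps=\Phi'(y_\eps)p_\eps+g_\eps$. The potential $\Phi'(y_\eps)$ is uniformly bounded where $|w|\le1$ and is at most $C|w|^{\gamma-1}$ elsewhere. We apply \ref{P1} with the bounded part as $V$, and then H\"older's inequality, \eqref{weighted} and \ref{P2}:
\begin{align*}
\|p_\eps\|_{W_r}&\le C+C\big\||w|^{\gamma-1}p_\eps\big\|_r\\
&\le C+C\big\||w|^\gamma p_\eps\big\|_1^{1-1/\gamma}\|p_\eps\|_s^{1/\gamma}\le C+C\|p_\eps\|_{W_r}^{1/\gamma}.
\end{align*}
Hence $p_\eps$ is bounded in $W_r$, and $\Phi'(y_\eps)p_\eps$ is bounded in $L^r(Q)$. Along a subsequence, $p_\eps\to p$ weakly in $W_r$, strongly in $L^r(Q)$ and a.e. It follows that $\Phi'(y_\eps)p_\eps\rightharpoonup\Phi'(y)p$ in $L^r(Q)$, so \eqref{adjeps} gives \eqref{adj}. Finally, \eqref{compl} says that $u_\eps=\max\{a,-p_\eps/N\}$. This identity passes to the limit and implies \eqref{vi}.
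\end{proof}

\begin{remark}
Since $\Phi$ is odd, the corresponding result holds for an upper bound alone. If $z_0=0$, then $Y_0=0$. Propositions \ref{propcrit} and \ref{propone} then cover the cones $v\ge0$ and $v\le0$ for all $d$, $\gamma$, $\Omega$, $T$, $N$ and $\bar z$.
\end{remark}

\section{States belonging to bounded controls}\label{secstates}
We first show that the phenomenon of Remark \ref{remmp} does not occur for bounded controls. Both proofs in this section use a combination of $\dot z$ and $z$ as multiplier. This goes back to Levine's concavity method \cite{Levine} and, with spatial weights, to Giga and Kohn \cite{GK}. The integrations by parts are justified in $\calX$ because $\dot z$, $\Delta z$ and $\Phi(z)$ belong to $L^2(Q)$.

\begin{prop}\label{propuniq}
Let $v\in L^\infty(Q)$ and let $z\in\calX$ solve \eqref{state}. Then $z=Y_v$ for $t<\min\{T,T_v\}$.
\end{prop}

\begin{proof}
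Fix $t_1<\min\{T,T_v\}$. In this proof, integrals and the $L^2$ norm $\|\cdot\|$ are taken over $Q_1=\Omega\times(0,t_1)$. Put $Y=Y_v$, $w=z-Y$ and $M=\sup_{Q_1}|Y|$. Choose $K\ge M+1$ so large that $\Theta:=(\gamma+1)(1-M/K)>2$, and define
\[
\Phi_1(s)=\operatorname{sign}(s)\,(|s|^\gamma-K^\gamma)_+,\qquad F(s)=\int_0^s\Phi_1.
\]
The function $\Phi-\Phi_1$ is Lipschitz continuous and $\Phi_1(Y)=0$. Therefore
\begin{equation}\label{weq}
\dot w-\Delta w=\Phi_1(z)+R,\qquad|R|\le C|w|,\qquad w(0)=0.
\end{equation}
Since $\Phi_1(s)/s^\gamma$ is nondecreasing for $s>0$, we have $(\gamma+1)F(s)\le s\Phi_1(s)$, and hence
\[
G:=w\,\Phi_1(z)\ge(1-M/K)\,z\,\Phi_1(z)\ge\Theta F(z)\ge0.
\]
Where $\Phi_1(z)\ne0$, we have $|w|\ge1$ and $|z|\le(1+M)|w|$. Distinguishing the cases $|\dot Y|\le|w|$ and $|\dot Y|>|w|$, we find
\begin{equation}\label{bad}
|\Phi_1(z)\dot Y|\le G+C|\dot Y|^{\gamma+1}w^2.
\end{equation}

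Fix $\kappa\in(1/\Theta,1/2)$. For $\lambda>0$ put $\nu=1-2\kappa$ and $W=e^{-\lambda t}w$. We multiply \eqref{weq} by
\[
e^{-2\lambda t}(\dot w-2\kappa\lambda w)=e^{-\lambda t}(\dot W+\nu\lambda W)
\]
and integrate. On the left, the terms at $t=t_1$ are nonnegative, so the left side is at least $\|\dot W\|^2+\nu\lambda^2\|W\|^2+\nu\lambda\|\nabla W\|^2$. On the right, $\Phi_1(z)$ contributes
\[
e^{-2\lambda t_1}\int_\Omega F(z(t_1))\,dx+\int e^{-2\lambda t}\big(2\lambda F(z)-2\kappa\lambda G-\Phi_1(z)\dot Y\big).
\]
Here $\int_\Omega F(z(t_1))\,dx=\int\Phi_1(z)\dot z$ is finite. If $2\lambda(\kappa-1/\Theta)\ge1$, then \eqref{bad} gives
\begin{multline*}
\|\dot W\|^2+\nu\lambda^2\|W\|^2+\nu\lambda\|\nabla W\|^2\\
\le Ce^{-2\lambda t_1}+C\|W\|\big(\|\dot W\|+\lambda\|W\|\big)+C\int|\dot Y|^{\gamma+1}W^2,
\end{multline*}
with $C$ independent of $\lambda$. By \ref{P3}, $\dot Y\in L^r(Q_1)$ for all $r<\infty$. Also, $H^1(Q_1)$ embeds compactly into $L^m(Q_1)$ for some $m>2$. The last term is therefore at most $\frac14\|W\|_{H^1(Q_1)}^2+C\|W\|^2$. For large $\lambda$, all terms containing $W$ can be absorbed on the left, and
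\[
\int e^{2\lambda(t_1-t)}w^2\le C.
\]
Letting $\lambda\to\infty$ shows that $w=0$ in $Q_1$.
\end{proof}

The next result will exclude continuation beyond blow-up. The classical theory of complete blow-up \cite{BarasCohen} concerns nonnegative continuations. We must also exclude those that change sign.

\begin{prop}\label{propcont}
There are $\eps_0\in(0,\frac12]$ and $\tau>0$, depending only on $d$ and $\gamma$, with the following property. Let $z\in\calX$ and $t_0\in[0,T)$. Suppose that $\zeta=z(t_0)\in H^2(\Omega)\cap C(\overline\Omega)$ is nonnegative with maximum $M>0$, and that
\[
-\Delta\zeta\le\eps_0M^\gamma\ \text{ in }\Omega,\qquad|A(z)|\le\eps_0M^\gamma\ \text{ in }Q.
\]
Then $T-t_0\le\tau M^{1-\gamma}$.
\end{prop}

\begin{proof}
We take $\eps_0=\tau^{-2}$, where $\tau\ge2$ will be fixed at the end. All constants depend only on $d$ and $\gamma$, and not on $\Omega$. By translation and parabolic scaling we may thus assume $t_0=0$ and $M=\zeta(0)=1$. Suppose that $T>\tau$, and let $v=A(z)$.

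Put $\beta=\frac{\gamma+1}{\gamma-1}$, $m=\beta+1$ and
\[
\psi_0=e^{-|x|/\tau},\qquad\psi=(1-t/\tau)^m\psi_0,\qquad\omega=-\dot\psi=\frac m{\tau-t}\psi.
\]
Then $|\nabla\psi|=\psi/\tau$, $|\nabla\omega|=\omega/\tau$ and $\psi\le\tau\omega$. Define
\[
E=\int_\Omega\psi_0\Big(\frac{\zeta^{\gamma+1}}{\gamma+1}-\frac{|\nabla\zeta|^2}2\Big)dx.
\]
Fix $\kappa\in(\frac1{\gamma+1},\frac12)$. Multiplying $A(z)=v$ by $\psi\dot z-\kappa\omega z$ and integrating over $\Omega\times(0,\tau)$ gives
\begin{multline*}
E+\iint\Big[\psi\dot z^2+\Big(\frac12-\kappa\Big)\omega|\nabla z|^2+\Big(\kappa-\frac1{\gamma+1}\Big)\omega|z|^{\gamma+1}\Big]\\
=\iint\big[\kappa\omega z\dot z-\dot z\,\nabla\psi\cdot\nabla z+\kappa z\,\nabla\omega\cdot\nabla z+v\psi\dot z-\kappa v\omega z\big].
\end{multline*}
By Cauchy's inequality, the integrand on the right is at most
\[
\frac34\psi\dot z^2+\frac2\tau\omega|\nabla z|^2+\omega\Big(\frac{m+1}{\tau-t}z^2+\eps_0|z|\Big)+\eps_0^2\psi.
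\]
By Young's inequality, the expression in parentheses is at most
\[
\Big(\kappa-\frac1{\gamma+1}\Big)|z|^{\gamma+1}+C(\tau-t)^{-\beta}+C\eps_0.
\]
Note that $\omega(\tau-t)^{-\beta}=m\tau^{-m}\psi_0$ and $\int_{\R^d}\psi_0=C\tau^d$. If $2/\tau\le\frac12-\kappa$, we conclude that
\begin{equation}\label{Eup}
E\le C\tau^d\big(\tau^{-\beta}+\eps_0+\eps_0^2\tau\big)\le C\tau^{d-1}.
\end{equation}

We now bound $E$ from below. Since $0\le\zeta\le1$ and $-\Delta\zeta\le\eps_0$,
\begin{align*}
\int_\Omega\psi_0|\nabla\zeta|^2&=-\int_\Omega\big(\psi_0\zeta\Delta\zeta+\zeta\,\nabla\psi_0\cdot\nabla\zeta\big)\\
&\le\frac12\int_\Omega\psi_0|\nabla\zeta|^2+(\eps_0+\tau^{-2})\int_\Omega\psi_0.
\end{align*}
Hence $\int_\Omega\psi_0|\nabla\zeta|^2\le C\tau^{d-2}$. By \eqref{mean}, the mean of $\zeta$ over $B_\tau(0)$ is at least $\frac12$. Jensen's inequality then gives $\int_\Omega\psi_0\zeta^{\gamma+1}\ge c\tau^d$ with $c>0$. Thus $E\ge c\tau^d/(\gamma+1)-C\tau^{d-2}$, which contradicts \eqref{Eup} if $\tau$ is large enough.
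\end{proof}

\section{Two counterexamples}\label{secex}
We assume \eqref{super} throughout this section, and $N>0$ is arbitrary. Both examples use an uncontrolled solution that blows up at time $T$ but has finite cost.

\subsection{The reference solution}
Let $k$ be the smallest integer with $(k+2)(\gamma-1)>4\gamma$. Then
\begin{equation}\label{kdef}
3\le k\le d,\qquad(k+1)(\gamma-1)\le4\gamma.
\end{equation}
Write $x=(x',x'')\in\R^k\times\R^{d-k}$ and let $\Omega=\{\sigma>0\}$, where
\[
\sigma(x)=\begin{cases}1-|x|^2&\text{if }d\le k+1,\\ 1-|x'|^2-(|x''|-2)^2&\text{if }d\ge k+2.\end{cases}
\]
Thus $\Omega$ is a ball or a tubular neighborhood of a sphere. We take $z_0=K\sigma^3$. Then $\Delta z_0=3K\sigma(2|\nabla\sigma|^2+\sigma\Delta\sigma)$ vanishes on $\partial\Omega$ and is nonnegative near $\partial\Omega$. We can therefore fix $K\ge1$ so large that
\begin{equation}\label{Kdef}
h_0:=\Delta z_0+\eps_0z_0^\gamma>0\ \text{ in }\Omega,\qquad\frac{2K^{1-\gamma}}{\gamma-1}\le\frac12,
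\end{equation}
with $\eps_0$ from Proposition \ref{propcont}. Let $y=Y_0$, and choose as horizon its maximal existence time $T=T_0$. By uniqueness, $y$ depends only on $|x'|$, $|x''|$ and $t$.

\begin{prop}\label{propref}
The following statements hold.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $T\le\frac12$, $\Delta y+\eps_0y^\gamma\ge0$ and $\dot y\ge\frac12y^\gamma$.
\item\label{E2} Let $0\le b\in C_c^\infty(\Omega)$ satisfy $T|\Delta b|\le e^{t\Delta}h_0$ in $Q$, where $e^{t\Delta}$ is the Dirichlet heat semigroup. If $v=\theta(t)b(x)$ with measurable $0\le\theta\le1$, then $\Delta Y_v+\eps_0Y_v^\gamma\ge0$ for $t<\min\{T,T_v\}$.
\item\label{E3} $y\in\calX$, and $y$ is bounded on $Q\cap\{|x'|\ge\delta\}$ for every $\delta>0$.
\item\label{E4} $y^\gamma\notin L^{2\gamma}(Q)$.
\item\label{E5} Let $0\ne v\in L^\infty(Q)$. If $v\ge0$, then $T_v<T$. If $-1\le v\le0$, then $T_v>T$ and $Y_v\le y$ in $Q$.
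\end{enumerate}
\end{prop}

\begin{proof}
\ref{E1} and \ref{E2}. We use an auxiliary function of Friedman--McLeod type \cite{FM}. Let $v=\theta(t)b(x)$ with $0\le\theta\le1$ and $0\le b\in C_c^\infty(\Omega)$; the case $v=0$ is included. Put $Y=Y_v$ and $H=\Delta Y+\eps_0Y^\gamma$.

The heat semigroup is analytic on the space $C_0(\Omega)$ of continuous functions vanishing on $\partial\Omega$. Both $z_0$ and $b$ lie in the domain of its generator, and $t\mapsto\Phi(Y(t))\in C_0(\Omega)$ is H\"older continuous on compact subintervals of $[0,T_v)$. Duhamel's formula and \cite[Section 4.3]{Pazy} thus give $H\in C([0,T_v);C_0(\Omega))$. In the interior $Y>0$, so all spatial derivatives of $Y$ are locally of class $W^{2,1}_r$ for all $r$. A direct computation shows that
\begin{equation}\label{Heq}
\dot H-\Delta H-\Phi'(Y)H=(1-\eps_0)\Phi''(Y)|\nabla Y|^2+\eps_0\Phi'(Y)v+\Delta v\ge\Delta v.
\end{equation}

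For $v=0$ the maximum principle gives $H\ge0$, hence $\dot y\ge(1-\eps_0)y^\gamma\ge\frac12y^\gamma$. Integrating in time at fixed $x$ yields $T<\infty$ and
\begin{equation}\label{typeI}
y(x,t)^{1-\gamma}\ge\frac{\gamma-1}2(T-t).
\end{equation}
With \eqref{Kdef}, this gives $T\le\frac12$.

For $v$ as in \ref{E2}, put $\xi=(1-t/T)e^{t\Delta}h_0\ge0$. Then $\dot\xi-\Delta\xi=-T^{-1}e^{t\Delta}h_0\le\Delta v$. By \eqref{Heq}, $H-\xi$ is a supersolution for $\partial_t-\Delta-\Phi'(Y)$ with zero initial and boundary values. Hence $H\ge\xi\ge0$.

\ref{E3}. By the choice of $k$, there is $\alpha>2/(\gamma-1)$ with $2\gamma\alpha<k+2$. The Appendix shows that $y\le C|x'|^{-\alpha}$. Combined with \eqref{typeI}, this gives
\[
y\le C\big(|x'|^2+T-t\big)^{-\alpha/2}\in L^{2\gamma}(Q).
\]
So $\Phi(y)\in L^2(Q)$, and $y\in\calX$ by \ref{P1}.

\ref{E4}. Let $M=M(t)=\max y(t)\ge1$ and $R=M^{(1-\gamma)/2}\le1$. By \ref{E1} and \eqref{mean}, the mean of $y(t)$ over a ball of radius $R$ centered at a maximum point is at least $M/2$. If $d\ge k+2$, the maximum is attained on a whole sphere of dimension $d-k-1$ and radius at least one, so there are at least $cR^{k+1-d}$ disjoint such balls. If $d\le k+1$, we use one ball and $R^d\ge R^{k+1}$. In both cases, Jensen's inequality and \eqref{kdef} give
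\[
\int_\Omega y(t)^{2\gamma^2}dx\ge cM^{2\gamma^2}R^{k+1}\ge cM^{2\gamma^2-2\gamma}\ge cM^{\gamma-1}.
\]
By comparison, $M(t)\le M(0)\exp\int_0^tM^{\gamma-1}$. Since $M(t)\to\infty$, we have $\int_0^TM^{\gamma-1}=\infty$.

\ref{E5}. Choose $t_1<T$ such that $v$ is nonzero on $\Omega\times(0,t_1)$. The map $t\mapsto y(t)$ is continuous into $C^1(\overline\Omega)$, so
\begin{equation}\label{shift}
|y(t_1\pm h)-y(t_1)|\le o(1)\operatorname{dist}(\cdot,\partial\Omega)\qquad\text{as }h\to0.
\end{equation}

Let $v\ge0$. We may assume $T_v>t_1$. Comparison gives $Y_v\ge y$, and then $Y_v-y\ge Sv$. By \ref{P4} and \eqref{shift}, $Y_v(t_1)\ge y(t_1+h)$ for some $h>0$. Hence $Y_v(t)\ge y(t+h)$ for $t\ge t_1$ as long as both are defined, and $T_v\le T-h$.

Let $-1\le v\le0$. For $t\le\frac12$ the function $-2t$ is a subsolution. Thus $Y_v$ exists on $[0,T)$, with $-1\le Y_v\le y$ and $y-Y_v\ge S|v|$. As before, $Y_v(t)\le y(t-h)$ for $t_1\le t<T$ and some $h>0$. So $Y_v$ is bounded in $Q$, and $T_v>T$.
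\end{proof}

\subsection{Box constraints}
\begin{prop}\label{propbox}
Let $\Uad=\{v\in L^2(Q):-1\le v\le0\}$. Every $v\in\Uad$ has exactly one admissible state, which is bounded unless $v=0$. There is $\bar z\in L^{2\gamma}(Q)$ for which $(0,y)$ is the unique optimal pair and has no adjoint state.
\end{prop}

\begin{proof}
By \ref{E3}, \ref{E5} and Proposition \ref{propuniq}, the admissible pairs are exactly the pairs $(v,Y_v)$ with $v\in\Uad$, and $Y_v\le y$. By \ref{E4} and the converse of H\"older's inequality, there is $0\le f\in L^{2\gamma}(Q)$ with
\begin{equation}\label{div}
\int_{T/2}^T\int_\Omega f^{2\gamma-1}y^\gamma=\infty.
\end{equation}
Take $\bar z=y+f$. Since $\bar z-Y_v\ge f$, we have $J(v,Y_v)\ge J(0,y)+\frac N2\|v\|_2^2$. Hence $(0,y)$ is the unique optimal pair, and $g=-f^{2\gamma-1}$.

Suppose that $p$ is an adjoint state. By \eqref{vi}, $p\le0$ a.e. Difference quotients in time and Schauder estimates show that $\dot y\in C^{2,1}(\overline\Omega\times(0,T))$. This function vanishes on $\partial\Omega$ and satisfies $L\dot y=0$.

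For $T/2<t_1<T$, choose $\chi\in C_c^\infty(0,T)$ with $\chi\ge0$ such that $\chi$ is independent of $t_1$ on $(0,T/2)$, equals one on $[T/2,t_1]$, and is nonincreasing afterwards. Taking $\varphi=\chi\dot y$ in \eqref{adj} and using \ref{E1}, we obtain
\[
\frac12\int_{T/2}^{t_1}\int_\Omega f^{2\gamma-1}y^\gamma\le\int_Qf^{2\gamma-1}\chi\dot y=\int_Q|p|\,\dot\chi\,\dot y\le\int_0^{T/2}\int_\Omega|p|\,\dot\chi\,\dot y.
\]
The right side is finite and independent of $t_1$. This contradicts \eqref{div}.
\end{proof}

\subsection{A constant target}
The target in Proposition \ref{propbox} is unbounded. We now show that a smooth target does not restore the optimality system. Fix an open ball $O$ with $\overline O\subset\Omega\setminus\{x'=0\}$ and a nonzero function $0\le b\in C_c^\infty(O)$. The function $e^{t\Delta}h_0$ is continuous and positive on $\overline O\times[0,T]$. After multiplication by a small constant, $b$ therefore satisfies the condition in \ref{E2}. By \ref{E3}, $y$ is bounded on $O\times(0,T)$.

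\begin{prop}\label{propconst}
Let $\Uad=\{\theta(t)b(x):\theta\text{ measurable},\ 0\le\theta\le1\}$, and let $\bar z$ be a constant with $\bar z\ge1+\sup_{O\times(0,T)}y$. Then $(0,y)$ is the unique optimal pair and has no adjoint state.
\end{prop}

\begin{proof}
Suppose that $(v,z)$ is admissible and $v\ne0$. Then $T_v<T$ by \ref{E5}, and $z=Y_v$ for $t<T_v$ by Proposition \ref{propuniq}. As $t_0\uparrow T_v$, the maximum $M$ of $z(t_0)$ tends to infinity. By \ref{E2}, Proposition \ref{propcont} applies for $t_0$ close to $T_v$. It gives $T-T_v\le\tau M^{1-\gamma}\to0$, a contradiction. By Proposition \ref{propuniq}, $(0,y)$ is therefore the only admissible pair.

Suppose that $p$ is an adjoint state. On $O\times(0,T)$ the functions $\Phi'(y)$ and $g$ are bounded, and $g\le-1$. Extend $p$, $\Phi'(y)$ and $g$ by zero for $t>T$. Test functions need not vanish at $t=T$, so \eqref{adj} gives
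\[
-\dot p-\Delta p=\Phi'(y)p+g\qquad\text{in }\mathcal D'\big(O\times(0,\infty)\big).
\]
By interior regularity, $p$ is locally of class $W^{2,1}_r$ there for all $r<\infty$, and in particular continuous. Hence $p(t)\to0$ uniformly on $\operatorname{supp}b$ as $t\to T$. The function $P(t)=\int_\Omega b\,p(t)\,dx$ thus satisfies $P(T)=0$ and
\[
\dot P(t)=-\int_\Omega\big(\Delta b+\Phi'(y)b\big)p\,dx-\int_\Omega bg\,dx\ge\frac12\int_\Omega b\,dx>0
\]
for almost every $t$ in some interval $(T-\delta,T)$. So $P<0$ on this interval. Taking $\theta$ to be its indicator function contradicts \eqref{vi}.
\end{proof}

\begin{remark}\label{remzero}
Both examples can be started from the zero state. Add the interval $(-1,0)$ to the time line. On it, prescribe the bounded control $A((1+t)z_0)$ and extend the target by a constant. By Proposition \ref{propuniq}, every admissible state starting from zero equals $z_0$ at $t=0$. Our proofs used only test functions vanishing near $t=0$, so they apply unchanged.
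\end{remark}

Propositions \ref{propcrit} and \ref{propbox} and Remark \ref{remzero} give the answer announced in the introduction.

\begin{coro}
Let $d\ge1$ and $\gamma>1$. Every optimal pair has an adjoint state, for every choice of $\Omega$, $T$, $z_0$, $\bar z$, $N$ and closed convex $\Uad$, if and only if
\[
(d-2)\gamma\le d+2.
\]
The equivalence remains true if only $z_0=0$ is allowed. For the cubic equation \eqref{cubic}, the condition is $d\le4$.
\end{coro}

\section{Conclusion and outlook}\label{secout}
The Sobolev exponent decides whether Lions' optimality system for the explosive heat equation holds without a Slater condition. Above this exponent the answer depends on the constraint. A single bound that does not itself cause blow-up always yields an adjoint state. For two bounds this can fail, even when every control in the $L^\infty$ interior of the box has a bounded state.

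Some questions are not addressed here. In both counterexamples the horizon equals a blow-up time, and we do not know whether the failure can persist on an open set of data. We also do not know whether it occurs for the symmetric box $|v|\le1$ with $z_0=0$. Finally, Lions considered the same problem for the wave equation. Our supercritical arguments rely on parabolic comparison and smoothing, so that case requires other tools.

\section*{Appendix: Spatial decay of the reference solution}
We prove that $y\le C|x'|^{-\alpha}$ in $Q$ for every $\alpha>2/(\gamma-1)$. The argument is that of Friedman and McLeod \cite{FM}, see also \cite[Section 24]{QS}, applied in the variable $\varrho=|x'|\le1$.

Choose $\ell\in(1,\gamma)$ and $\delta>0$ with $\alpha=(2+\delta)/(\ell-1)$. For $\eta>0$ put
\[
c(\varrho)=\eta\varrho^{1+\delta},\qquad I=y_\varrho+c(\varrho)\,y^\ell.
\]
The function $I$ is continuous on $\overline\Omega\times[0,T)$ and vanishes for $\varrho=0$ by symmetry. On $\partial\Omega$ we have $I=y_\varrho\le0$, because $y\ge0$ and the segment from $(0,x'')$ to $(x',x'')$ lies in $\overline\Omega$. At $t=0$,
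\[
I\le(-6K+\eta K^\ell)\varrho\sigma^2\le0
\]
for small $\eta$.

For $\varrho>0$ we have $(\partial_t-\Delta)y_\varrho=\big(\Phi'(y)-(k-1)\varrho^{-2}\big)y_\varrho$. In the equation for $cy^\ell$ we drop the nonpositive term $-c\ell(\ell-1)y^{\ell-2}|\nabla y|^2$. Substituting $y_\varrho=I-cy^\ell$, we find
\begin{multline*}
\dot I-\Delta I-\Big(\Phi'(y)-\frac{k-1}{\varrho^2}-2\ell c'y^{\ell-1}\Big)I\\
\le cy^\ell\Big[2\ell\eta(1+\delta)\varrho^\delta y^{\ell-1}-(\gamma-\ell)y^{\gamma-1}-\frac{\delta(k+\delta)}{\varrho^2}\Big].
\end{multline*}
Since $y^{\ell-1}\le1+y^{\gamma-1}$ and $\varrho\le1$, the bracket is nonpositive for small $\eta$. The coefficient in parentheses is bounded above for $t\le t_1$, for each $t_1<T$. The maximum principle in $\Omega\cap\{\varrho>0\}$ therefore gives $I\le0$. Integrating $y^{-\ell}y_\varrho\le-\eta\varrho^{1+\delta}$ from $0$ to $\varrho$ yields
\[
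y^{1-\ell}\ge\frac{(\ell-1)\eta}{2+\delta}\,\varrho^{2+\delta},
\]
which is the claimed bound.\qed

\end{document}
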